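\documentclass[leqno]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\RR}{\mathcal R}
\newcommand{\GH}{\mathcal{G\!H}}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\dBM}{d_{\mathrm{BM}}}
\newcommand{\dL}{d_{\mathrm{L}}}
\newcommand{\dQ}{d_{\mathrm{Q}}}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\qdis}{qdis}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Metric Segments in the Gromov--Hausdorff Class\\ and Banach Spaces without a Midpoint}
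\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the sets of ratios in which a Gromov--Hausdorff segment between separable spaces can be divided are exactly the analytic sets, and that the existence of a shortest curve is not a Borel property of its endpoints.
We also prove that every infinite-dimensional Banach space has two equivalent norms with no midpoint for the Banach--Mazur, Lipschitz or quasi-isometric distance.
Hence the isomorphism class of a Banach space is geodesic if and only if the space is finite-dimensional.
The proofs use one construction of weighted graphs, realized first by metrics and then by norms.
\end{abstract}

\section{Introduction}\label{sec:intro}
The Gromov--Hausdorff distance $\dGH(A,B)$ measures how close, in the Hausdorff distance, two metric spaces can be brought by isometric embeddings into a third space.
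Its multiplicative counterparts are the Lipschitz distance between metric spaces~\cite[Chapter~3]{Gro} and the Banach--Mazur distance between Banach spaces:
$$
 \dL(A,B)=\inf_f\bigl(|\ln\Lip f|+|\ln\Lip f^{-1}|\bigr),\qquad
 \dBM(A,B)=\inf_U\ln\bigl(\|U\|\,\|U^{-1}\|\bigr).
$$
Here $f$ runs over the bi-Lipschitz bijections from $A$ to $B$, and $U$ over the linear isomorphisms.

For each such distance $d$, we ask where spaces can occur between two given ones.
If $0<d(X,Y)<\infty$, put
$$
 T_d(X,Y)=\bigl\{t\in(0,1):\ d(X,M)=t\,d(X,Y),\ d(M,Y)=(1-t)\,d(X,Y)\text{ for some }M\bigr\}.
$$
A midpoint exists when $1/2\in T_d(X,Y)$, and a shortest curve forces $T_d(X,Y)=(0,1)$.

Compact metric spaces are always joined by a Gromov--Hausdorff geodesic, by a theorem of Ivanov, Nikolaeva and Tuzhilin~\cite{INT}.
Explicit geodesics were obtained from optimal correspondences by Ivanov, Iliadis and Tuzhilin~\cite{IIT} and by Chowdhury and M\'emoli~\cite{CM}.
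In the same way, optimal isomorphisms give Banach--Mazur geodesics between normed spaces of the same finite dimension.
Arias and Kovalchuk described all intermediate spaces in that case~\cite{AK}.

On the class $\GH$ of all metric spaces, the distance $\dGH$ is still intrinsic, as shown by Borzov, Ivanov and Tuzhilin~\cite{BIT}.
Metric segments in this class were studied there and by Borisova~\cite{Bor}.
Vikhrov recently found two countable bounded spaces with no midpoint~\cite[Theorem~4.2]{Vik}, and his argument in fact shows that $T_{\dGH}$ is empty for this pair.
It does not say what can happen between the two extremes.
It also relies on the endpoints having only finitely many self-correspondences of small distortion.
Mikhailov weakened this to finiteness up to isometries~\cite[Lemma~5.3]{Mik}, but the almost isometries of a Banach space form continuous families.

In this paper we determine all possible sets $T_{\dGH}(X,Y)$.
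Every subset of $(0,1)$ occurs, and
$$
 \bigl\{T_{\dGH}(X,Y):X,Y\text{ separable}\bigr\}=\bigl\{T\subset(0,1):T\text{ analytic}\bigr\}
$$
(Theorem~\ref{thm:gh}).
For example, a segment may be divisible only in half, or only in irrational ratios, or in every ratio while containing no geodesic between its endpoints.
Moreover, there is no Borel criterion for two separable spaces to be joined by a geodesic (Theorem~\ref{thm:borel}).

We then settle the existence of geodesics for the multiplicative distances.
Every infinite-dimensional Banach space, real or complex, separable or not, has renormings $X,Y$ with
$$
 \dBM(X,Y)=\dL(X,Y)>0,\qquad T_{\dBM}(X,Y)=T_{\dL}(X,Y)=\emptyset.
$$
For $\dL$, arbitrary metric spaces are allowed as intermediate spaces, and the conclusion persists when bi-Lipschitz maps are replaced by quasi-isometries.
The empty set can be replaced by any analytic set whose closure lies in $(0,1)$; for spaces such as $\ell_2$, no condition on the closure is needed (Theorem~\ref{thm:banach}).
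Thus the existence of Banach--Mazur geodesics characterizes finite dimension (Corollary~\ref{cor:dimension}).

From~\cite{Vik} we take the idea of comparing two almost optimal correspondences with a supposed intermediate space, which gives a self-correspondence of an endpoint.
Our endpoints have many such self-correspondences, and their distortions determine the ratio $t$.
Weighted graphs were encoded in renormings of $\ell_2$ by C\'uth, Doucha and Kurka~\cite{CDK2}.
We use a related encoding that works in every infinite-dimensional Banach space and gives exact bounds, also for nonlinear maps.

\section{Preliminaries}\label{sec:prelim}
We describe the additive and the multiplicative distances in a common language.
Metric spaces are assumed to be nonempty.

\begin{define}
Let $\RR(A,B)$ denote the set of correspondences, that is, of relations $R\subset A\times B$ that project onto both factors.
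If $(a,b)\in R$, we call $a$ and $b$ partners.
Put
$$
 \dis R=\sup\bigl\{|d_A(a,a')-d_B(b,b')|:(a,b),(a',b')\in R\bigr\}.
$$
For unbounded $A$ and $B$, let $\qdis R\in[0,\infty]$ be the infimum of $\ln(\lambda\mu)$ over those $\lambda,\mu>0$ for which there is $C\ge0$ with
\begin{equation}\label{eq:qi}
 d_B(b,b')\le\lambda\,d_A(a,a')+C,\qquad d_A(a,a')\le\mu\,d_B(b,b')+C
\end{equation}
for all $(a,b),(a',b')\in R$.
The quasi-isometric distance is $\dQ(A,B)=\inf_R\qdis R$.
\end{define}
We have $2\dGH(A,B)=\inf_R\dis R$ by~\cite[Theorem~7.3.25]{BBI}.
For $R\in\RR(A,B)$ and $R'\in\RR(B,C)$, we write $R'\circ R\in\RR(A,C)$ for the composition.
Both $\dis$ and $\qdis$ are subadditive under composition and unchanged by inversion.
Whenever the distances are defined,
\begin{equation}\label{eq:compare}
 \dQ\le\dL\le\dBM;
\end{equation}
for the second inequality, normalize $U$ so that $\|U\|=1$.

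\begin{define}
Let $d$ be one of these distances and $d(X,Y)<\infty$.
A geodesic from $X$ to $Y$ is a family of spaces $M_t$, $0\le t\le1$, with $M_0=X$, $M_1=Y$ and $d(M_t,M_{t'})=|t-t'|\,d(X,Y)$.
\end{define}
Such a family exists exactly when $X$ and $Y$ are joined by a continuous curve of length $d(X,Y)$.

A subset of a Polish space is analytic if it is empty or a continuous image of $\N^\N$.
A tree is a set of finite sequences of natural numbers that is closed under taking initial segments.
The trees with an infinite branch form a non-Borel subset of the Polish space of all trees~\cite[Theorem~27.1]{Kec}.

\section{Intermediate Spaces between Weighted Graphs}\label{sec:graphs}
This section contains the part of the argument that is common to all the distances.
Let $V$ be an infinite set and $I$ the set of its subsets with one or two elements.
A weight is a function $w:I\to[0,10]$.
For a permutation $g$ of $V$, put $(wg)(e)=w(ge)$.

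\begin{define}\label{def:model}
Let $\Delta$ be a positive multiple of $\dis$ or of $\qdis$, and let $d(A,B)=\inf_R\Delta(R)$.
A family of spaces $Z_w$, indexed by the weights, is a \emph{model with error} $t_0\in[0,1/2]$ if the following conditions hold.
\begin{itemize}
\item[(M1)] To each $R\in\RR(Z_w,Z_{w'})$ with $\Delta(R)<3$ there is assigned a permutation $g_R$ of $V$ with $\|w-w'g_R\|_\infty\le\Delta(R)$.
If three such correspondences satisfy $R\subset R''\circ R'$, then $g_R=g_{R''}g_{R'}$.
\item[(M2)] If $g$ moves at most six points, then $d(Z_w,Z_{w'})\le\max\{t_0,\|w-w'g\|_\infty\}$.
\end{itemize}
The model is \emph{exact} if $d(Z_w,Z_{w'})\le\|w-w'g\|_\infty$ for all $w,w'$ and all permutations $g$.
\end{define}

Our two weights depend on the following data: an infinite set $S$ with a point $o$, pseudometrics $\alpha,\beta$ on $S$ bounded by $2$, and functions $\tau:S\to[0,1]$ and $\varepsilon:S\to(0,1]$ with $\inf\varepsilon=0$.

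Fix a graph $\Gamma$ on $S$ with no nontrivial automorphism.
For example, list the vertices as $a_\xi,b_\xi$, where $\xi$ runs over the ordinals below $|S|$, join all the $a_\xi$ to each other, and join $a_\xi$ to $b_\zeta$ when $\xi\le\zeta$.
The $b_\zeta$ are the vertices whose neighbors are pairwise adjacent, and their neighborhoods are well ordered by inclusion.
So an automorphism fixes every $b_\zeta$, and then every $a_\xi$.

Let $V=S^1\sqcup S^2\sqcup S^3$ consist of three copies of $S$, and write $s^i$ for the copy of $s$ in $S^i$.
Let $\chi$ be the indicator function of $\{o\}$.
The weights $x,y$ are given by the table below and vanish on all other elements of $I$:
\begin{equation}\label{eq:weights}
\begin{array}{l|c|c}
 e&x(e)&y(e)\\ \hline
 \{s^1\}&1+\varepsilon(s)&2-2\chi(s)\\
 \{s^2\}&7-2\chi(s)&6+\varepsilon(s)\\
 \{s^3\}&10&10\\
 \{s^1,u^3\}&\alpha(s,u)&1\\
 \{s^2,u^3\}&1&\beta(s,u)\\
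 \{s^1,u^2\}&1-\chi(u)(1-\tau(s))&1+\chi(s)\tau(u)\\
 \{s^3,u^3\},\ \{s,u\}\text{ an edge of }\Gamma&3&3
\end{array}
\end{equation}
Thus $x$ labels the points of $S^1$ and singles out one point of $S^2$, and $y$ does the opposite.
Fix a model and put $X=Z_x$, $Y=Z_y$.

Call a permutation \emph{admissible} if it preserves $S^1$ and $S^2$ and fixes $S^3$ pointwise.
If $w,w'\in\{x,y\}$ and $\|w-w'g\|_\infty<3$, then $g$ is admissible.
Indeed, the singletons in the three copies have weights in $[0,2]$, $[5,7]$ and $\{10\}$, and $g$ induces an automorphism of $\Gamma$.
The \emph{marks} of an admissible $g$ are the points $s,u\in S$ defined by $g(s^1)=o^1$ and $g(o^2)=u^2$.

\begin{lemma}\label{lem:cost}
An admissible permutation $g$ with marks $s,u$ satisfies
\begin{equation}\label{eq:cost}
 \|x-yg\|_\infty=1+\max\{\varepsilon(s),\,\varepsilon(u),\,\tau(u)-\tau(s)\}.
\end{equation}
Consequently, $d(X,Y)=1$.
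\end{lemma}
\begin{proof}
On $\{s^1\}$, $\{o^2\}$ and $\{s^1,o^2\}$, the function $|x-yg|$ equals $1+\varepsilon(s)$, $1+\varepsilon(u)$ and $1+\tau(u)-\tau(s)$, respectively.
By~\eqref{eq:weights}, it is at most $1$ elsewhere.
This proves~\eqref{eq:cost}, and (M1) gives $d(X,Y)\ge1$.
For the reverse inequality, apply (M2) to the product of transpositions $(o^1\,s^1)(o^2\,s^2)$ and let $\varepsilon(s)\to0$.
\end{proof}

\begin{lemma}\label{lem:marks}
Let $0<t<1$ and $0<\delta_j<\min\{t,1-t\}$.
Suppose that, for some space $M$, correspondences $F_j\in\RR(X,M)$ and $G_j\in\RR(Y,M)$ satisfy
$$
 \Delta(F_j)\le t+\delta_j,\qquad \Delta(G_j)\le1-t+\delta_j.
$$
Let $s_j,u_j$ be the marks of the permutation assigned to $G_j^{-1}\circ F_j$.
Then, for all $i,j$,
\begin{gather}
 \max\{\varepsilon(s_j),\,\varepsilon(u_j),\,\tau(u_j)-\tau(s_j)\}\le2\delta_j,\label{eq:marks1}\\
 \alpha(s_i,s_j)\le2t+\delta_i+\delta_j,\qquad \beta(u_i,u_j)\le2(1-t)+\delta_i+\delta_j.\label{eq:marks2}
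\end{gather}
\end{lemma}
\begin{proof}
Each of the correspondences $G_j^{-1}\circ F_i$, $F_j^{-1}\circ F_i$ and $G_j^{-1}\circ G_i$ has $\Delta<2$, so it is assigned an admissible permutation.
Let $k_j$ be the permutation of $G_j^{-1}\circ F_j$.
Then $\|x-yk_j\|_\infty\le1+2\delta_j$, which gives~\eqref{eq:marks1}.

Fix $i,j$, and let $g$ and $h$ be the permutations of $F_j^{-1}\circ F_i$ and $G_j^{-1}\circ G_i$.
We have
\begin{equation}\label{eq:self}
 \|x-xg\|_\infty\le2t+\delta_i+\delta_j<2,\qquad \|y-yh\|_\infty\le2(1-t)+\delta_i+\delta_j<2.
\end{equation}
By the first two rows of~\eqref{eq:weights}, $g$ fixes $o^2$ and $h$ fixes $o^1$.
The correspondence $G_j^{-1}\circ F_i$ is contained in both
$$
 (G_j^{-1}\circ F_j)\circ(F_j^{-1}\circ F_i)\quad\text{and}\quad(G_j^{-1}\circ G_i)\circ(G_i^{-1}\circ F_i),
$$
so $k_jg=hk_i$ by (M1).
Evaluating at $s_i^1$ and at $o^2$, we get $g(s_i^1)=s_j^1$ and $h(u_i^2)=u_j^2$.
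Now~\eqref{eq:marks2} follows from~\eqref{eq:self}, applied to the pairs $\{s_i^1,s_i^3\}$ and $\{u_i^2,u_i^3\}$.
\end{proof}

We now choose the data so as to prescribe $T_d(X,Y)$.
Let $(P,\rho)$ be a complete metric space with a dense subset $P_0$, let $\varphi:P\to[0,1]$ be continuous, and put $T=\varphi(P)\cap(0,1)$.
Let
$$
 S=\bigl\{(z,\theta,k):z\in P_0,\ \theta\in\{0,\varphi(z),1\},\ k=1,2,\dots\bigr\},
$$
and let $o$ be any point with $k=1$.
For distinct $s=(z,\theta,k)$ and $s'=(z',\theta',k')$, put
\begin{equation}\label{eq:data}
 \tau(s)=\theta,\quad \varepsilon(s)=\frac1k,\quad
 \alpha(s,s')=\min\{2,\theta+\theta'+\rho(z,z')\},\quad \beta(s,s')=2-\theta-\theta'.
\end{equation}
With zeros on the diagonal, $\alpha$ and $\beta$ are pseudometrics, and both dominate $|\tau(s)-\tau(s')|$.

\begin{lemma}\label{lem:times}
For the data~\eqref{eq:data}, suppose that the model has error $t_0$ and $T\subset[t_0,1-t_0]$.
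Then $T_d(X,Y)=T$, and there is no geodesic from $X$ to $Y$.
\end{lemma}
\begin{proof}
We first claim that if $\delta_j\to0$ in Lemma~\ref{lem:marks}, then $\tau(s_j)\to t$ and $t\in T$.
By~\eqref{eq:marks1}, the positive numbers $\varepsilon(s_j)$ and $\varepsilon(u_j)$ tend to zero.
Thus every subsequence has a further subsequence along which the $s_j$ are distinct and the $u_j$ are distinct.
Write $s_j=(z_j,\theta_j,k_j)$.
For $i\ne j$ in this subsequence, \eqref{eq:marks1} and~\eqref{eq:marks2} give
\begin{gather*}
 \theta_i+\theta_j+\rho(z_i,z_j)\le2t+\delta_i+\delta_j,\\
 \theta_i+\theta_j\ge\tau(u_i)+\tau(u_j)-2(\delta_i+\delta_j)\ge2t-3(\delta_i+\delta_j).
\end{gather*}
Hence $\rho(z_i,z_j)\le4(\delta_i+\delta_j)$, and $z_j$ converges along the subsequence to some $z\in P$.
Also $\theta_i+\theta_j\to2t$ as distinct $i,j$ tend to infinity.
Comparing three distinct indices, we get $\theta_j\to t$.
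Since $0<t<1$, eventually $\theta_j=\varphi(z_j)$, and so $t=\varphi(z)\in T$.
The first subsequence was arbitrary, which proves the claim.
In particular, $T_d(X,Y)\subset T$.

Suppose that $(M_t)$ is a geodesic from $X$ to $Y$.
Choose correspondences along the chain $X,M_{1/3},M_{2/3},Y$ whose values of $\Delta$ tend to $1/3$, and let $R_j\in\RR(X,Y)$ be their compositions.
Each $R_j$ factors through both $M_{1/3}$ and $M_{2/3}$, while its marks depend only on $R_j$.
By the claim, $\tau(s_j)$ tends both to $1/3$ and to $2/3$, a contradiction.

It remains to construct an intermediate space for $t=\varphi(z)\in T$.
Choose $z_0,z_1,\ldots\in P_0$ converging to $z$ with $\rho(z_0,z)\le t$, and an integer $k$ with $1/k\le\min\{t,1-t\}$.
For $j\ge1$, put
\begin{gather*}
 p=(z_0,0,k),\qquad q=(z_0,1,k),\qquad s_j=(z_j,\varphi(z_j),k+j),\\
 \delta_j=|\varphi(z_j)-t|+\rho(z_j,z)+\varepsilon(s_j).
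\end{gather*}
Let $g_j$ be the cycle $o^1\mapsto s_j^1\mapsto p^1\mapsto o^1$, and let $h_j$ be the cycle $o^2\mapsto s_j^2\mapsto q^2\mapsto o^2$.

Wherever $g_i$ and $g_j$ differ, both values are copies of points of $\{s_i,s_j,p\}$.
On this set, $\varepsilon\le t$ and $\alpha\le2t+\delta_i+\delta_j$.
Likewise, wherever $h_i$ and $h_j$ differ, both values are copies of points of $\{s_i,s_j,q\}$.
On this set, $\varepsilon\le1-t$ and $\beta\le2(1-t)+\delta_i+\delta_j$.
Finally, $h_jg_i^{-1}$ has marks $s_i,s_j$.
Therefore~\eqref{eq:weights} and~\eqref{eq:cost} give
\begin{gather*}
 \|xg_i-xg_j\|_\infty\le2t+\delta_i+\delta_j,\qquad
 \|yh_i-yh_j\|_\infty\le2(1-t)+\delta_i+\delta_j,\\
 \|xg_i-yh_j\|_\infty\le1+\delta_i+\delta_j.
\end{gather*}
For $e\in I$, consider the interval $[0,10]$, the closed intervals with centers $x(g_je)$ and radii $t+\delta_j$, and those with centers $y(h_je)$ and radii $1-t+\delta_j$.
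They intersect pairwise, so they have a common point $m(e)$.
The weight $m$ satisfies
\begin{equation}\label{eq:middle}
 \|m-xg_j\|_\infty\le t+\delta_j,\qquad \|m-yh_j\|_\infty\le1-t+\delta_j.
\end{equation}
By (M2), $d(X,Z_m)\le t$ and $d(Z_m,Y)\le1-t$.
Both are equalities because $d(X,Y)=1$.
\end{proof}

Our second choice of data depends on a tree $\mathcal T$ that contains sequences of every length.
Let $S$ be the set of all finite sequences of natural numbers, $o$ the empty sequence, and $\tau=0$.
Put $\varepsilon(s)=2^{-|s|}$ for $s\in\mathcal T$ and $\varepsilon(s)=1$ otherwise, where $|s|$ is the length of $s$.
For $s\ne s'$, put $\alpha(s,s')=\beta(s,s')=2^{-n}$, where $n$ is the length of their longest common initial segment.

\begin{lemma}\label{lem:tree}
For these data and an exact model, $X$ and $Y$ are joined by a geodesic if and only if $\mathcal T$ has an infinite branch.
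\end{lemma}
\begin{proof}
Let $(M_t)$ be a geodesic.
For $j\ge2$, choose correspondences along the chain
$$
 X,\ M_{1/j},\ M_{1/(j-1)},\ \dots,\ M_{1/2},\ Y
$$
whose values of $\Delta$ exceed the respective distances by at most $\delta_j=1/(2j)$ in total.
Let $s_j$ be the first mark of the permutation assigned to their composition.
For $n\ge2$, Lemma~\ref{lem:marks} applies to $M=M_{1/n}$ and the indices $i,j\ge n$.
It gives $\varepsilon(s_j)\le1/j$ and $\alpha(s_i,s_j)\le3/n$.
Thus $s_j\in\mathcal T$, $|s_j|\to\infty$, and the initial segments of $s_j$ of any fixed length stabilize.
They form an infinite branch.

Conversely, let $s_j$ be the initial segment of length $j$ of an infinite branch.
Fix a bijection $\iota:S\to S\sqcup\{\infty\}$ with $\iota(o)=\infty$.
Let $\kappa_j:S\sqcup\{\infty\}\to S$ send $\infty$ to $s_j$, send $s_l$ to $s_{l+1}$ for $l\ge j$, and fix all other points.
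Let $g_j$ act as $\kappa_j\iota$ on $S^1$ and $h_j$ act as $\kappa_j\iota$ on $S^2$, each fixing the rest of $V$.

If $i\ge j$, then wherever $\kappa_i$ and $\kappa_j$ differ, both values lie in $\{s_l:l\ge j\}$.
On this set, $\alpha$, $\beta$ and $\varepsilon$ are at most $2^{-j}$.
Hence $xg_j$ and $yh_j$ converge uniformly to weights $x'$ and $y'$, and $\|x'-y'\|_\infty=1$ by~\eqref{eq:cost}.
Exactness gives $d(X,Z_{x'})=d(Y,Z_{y'})=0$ and shows that $t\mapsto Z_{(1-t)x'+ty'}$ is $1$-Lipschitz.
Replacing its endpoints by $X$ and $Y$, we obtain a geodesic.
\end{proof}

\section{Segments in the Gromov--Hausdorff Class}\label{sec:gh}
We realize weights by bounded metric spaces.
Let $Z_w=V\sqcup\{*\}$, where the distance between distinct $u,v\in V$ is $40+w(\{u,v\})$ and the distance from $*$ to $v$ is $60+w(\{v\})$.
The nonzero distances belong to $[40,70]$, so $Z_w$ is a complete bounded metric space.

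A correspondence $R\in\RR(Z_w,Z_{w'})$ with $\dis R<3$ is the graph of a bijection.
This bijection preserves the pairs at distance at least $60$, so it fixes $*$ and restricts to a permutation $g_R$ of $V$.
Conversely, every permutation $g$ of $V$ gives a correspondence of distortion $\|w-w'g\|_\infty$.
Thus the spaces $Z_w$ form an exact model with $\Delta=\dis$ and $d=2\dGH$.

As usual, we code separable spaces by the closed set $\mathcal P\subset\R^{\N\times\N}$ of pseudometrics on $\N$.
A code of a space lists the distances within a dense sequence.

\begin{theorem}\label{thm:gh}
Let $T\subset(0,1)$.
\begin{itemize}
\item[\textup{(a)}] There are complete bounded metric spaces $X,Y$ with $\dGH(X,Y)=1/2$ and $T_{\dGH}(X,Y)=T$ that are not joined by a geodesic in $\GH$.
\item[\textup{(b)}] If $T$ is analytic, these spaces can be chosen countable.
\item[\textup{(c)}] If $T=T_{\dGH}(X,Y)$ for some separable $X,Y$, then $T$ is analytic.
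\end{itemize}
\end{theorem}
\begin{proof}
For (a), apply Lemma~\ref{lem:times} to $P=P_0=T\cup\{0\}$ with the discrete metric, taking for $\varphi$ the inclusion.
For (b), take $P=\N^\N$, a countable dense set $P_0$, and a continuous map $\varphi$ onto $T\cup\{0\}$.
Then $S$ is countable.

For (c), put $D=\dGH(X,Y)$.
We first show that an intermediate space $M$ can be replaced by a countable one.
Fix sequences in $\RR(X,M)$ and $\RR(Y,M)$ whose distortions tend to the respective infima.
Start with countable dense subsets of $X$ and $Y$, and repeatedly add one partner of each chosen point for each of these correspondences.
After countably many steps we obtain countable sets $X'\subset X$, $Y'\subset Y$ and $M'\subset M$ on which all the fixed relations restrict to correspondences.
Since $X'$ and $Y'$ are dense, $\dGH(X,M')\le\dGH(X,M)$ and $\dGH(Y,M')\le\dGH(Y,M)$.

It follows that $T$ is the projection of
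$$
 \bigl\{(t,p)\in(0,1)\times\mathcal P:\ \dGH(X,p)\le tD,\ \dGH(p,Y)\le(1-t)D\bigr\}.
$$
For codes $p,p'$, the inequality $\dGH(p,p')\le a$ says that there is a sequence of correspondences $R_n\subset\N\times\N$ with $\dis R_n\le2a+1/n$.
The latter condition is Borel in $(p,p',a,(R_n))$.
So the displayed set and its projection are analytic.
\end{proof}

\begin{theorem}\label{thm:borel}
The set of pairs in $\mathcal P\times\mathcal P$ that are joined by a geodesic in $\GH$ is not Borel.
\end{theorem}
\begin{proof}
The trees that contain sequences of every length form a Borel set, which includes all trees with an infinite branch.
In Lemma~\ref{lem:tree}, the countable set $V$ and the graph $\Gamma$ can be fixed independently of $\mathcal T$.
The codes of $X$ and $Y$ then depend continuously on $\mathcal T$.
The preimage of the set in question is the non-Borel set of trees with an infinite branch.
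\end{proof}

\section{Rigidity of a Family of Norms}\label{sec:norms}
We now realize weights by equivalent norms on an arbitrary infinite-dimensional Banach space $E$ over $\K=\R$ or $\mathbb C$.
From here on, $V$ is countable.
The construction depends on an integer $N$ and a number $c>0$, both of which will be absolute constants, and on a parameter $\eta\in(0,1/4]$.

By Mazur's theorem, $E$ contains a normalized basic sequence.
Label its terms $f_1,\dots,f_N$ and $f_{v,1},f_{v,2}$ for $v\in V$.
Extend the coordinate functionals $f_i^*,f_{v,i}^*$ to $E$ with uniformly bounded norms.
Write $|a|$ for the Euclidean norm on $\K^2$ and $\langle\cdot,\cdot\rangle$ for the corresponding real inner product.
For $e\in I$, define $\pi_e:E\to\K^2$ and $\sigma_e:\K^2\to E$ by
\begin{align*}
 \pi_vz&=\bigl(f_{v,1}^*(z),f_{v,2}^*(z)\bigr),& \pi_{\{u,v\}}&=\tfrac34(\pi_u+\pi_v),\\
 \sigma_va&=a_1f_{v,1}+a_2f_{v,2},& \sigma_{\{u,v\}}&=\tfrac23(\sigma_u+\sigma_v),
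\end{align*}
where $u\ne v$ and the index $v$ stands for $\{v\}$.
Then
\begin{equation}\label{eq:blocks}
 \pi_e\sigma_e=\id,\qquad \pi_{e'}\sigma_e=\lambda_{e'e}\id\quad\text{with }0\le\lambda_{e'e}\le\tfrac34\quad(e'\ne e).
\end{equation}
The formula
$$
 b(z)=\eta\Bigl\|z-\sum_{i=1}^Nf_i^*(z)f_i\Bigr\|_E+\sum_{i=1}^N|f_i^*(z)|
$$
defines an equivalent norm on $E$, and $b(\sigma_ea)\le2\eta|a|\le|a|/2$.

For $0\le\theta\le\frac12\ln2$, let $\nu_\theta(a)=\exp(-\theta/2)\|a\|_q$ on $\K^2$, where $1/q=1/2+\theta/\ln2$.
Thus $\nu_0=|\cdot|$, and H\"older's inequality gives
\begin{equation}\label{eq:nu}
 \nu_\theta\le\exp\bigl(|\theta-\theta'|/2\bigr)\,\nu_{\theta'}.
\end{equation}
Over the reals,
\begin{equation}\label{eq:planes}
 \dBM\bigl((\K^2,\nu_\theta),(\K^2,\nu_{\theta'})\bigr)=|\theta-\theta'|.
\end{equation}
Indeed, \eqref{eq:nu} gives the upper bound.
The parallelogram law, applied to the images of the two coordinate vectors, gives the lower bound when $\theta'=0$.
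The general lower bound follows by the triangle inequality.

For a weight $w$, let $E_w$ be the space $E$ with the equivalent norm
\begin{equation}\label{eq:norm}
 \|z\|_w=\max\Bigl\{b(z),\ \sup_{e\in I}\nu_{cw(e)}(\pi_ez)\Bigr\}.
\end{equation}
We write $\|z\|=\max\{b(z),\sup_e|\pi_ez|\}$ for the norm of $E_0$, which does not depend on $c$.
Note that $\|\sigma_ea\|=|a|$ and $\|f_i\|=1$, and that $\|\cdot\|_w$ differs from $\|\cdot\|$ by a factor of at most $\exp(5c)$.

\begin{define}
A \emph{$\delta$-correspondence} of a normed space $A$ is a correspondence $R\in\RR(A,A)$ that contains $(0,0)$ and satisfies~\eqref{eq:qi} with $\lambda=\mu=1+\delta$ and $C=\delta$.
\end{define}
We need the following standard consequence of the Mazur--Ulam theorem.

\begin{lemma}\label{lem:linear}
For every $r>0$ there is $\delta>0$ such that, for every $\delta$-correspondence $R$ of any normed space,
$$
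 \bigl|\,\|p'+\lambda z'\|-\|p+\lambda z\|\,\bigr|\le r^2
$$
whenever $(p,p'),(z,z')\in R$, $\|p\|,\|z\|\le3$ and $\lambda\in[-1,1]$.
\end{lemma}
\begin{proof}
Otherwise, take counterexamples with $\delta=1/n$.
The correspondences induce a surjective isometry of the ultraproduct of the spaces, and this isometry fixes $0$.
By the Mazur--Ulam theorem it is real-linear.
So the displayed difference tends to zero along the ultrafilter, a contradiction.
\end{proof}

We say that a permutation $g$ of $V$ \emph{fits} a pair $(z,z')\in E\times E$ \emph{within} $\gamma$ if
$$
 \bigl|\,|\pi_ez|-|\pi_{ge}z'|\,\bigr|\le\gamma\quad\text{for all }e\in I.
$$
We shall use the following uniqueness property.
\begin{itemize}
\item[(U)] If $|a|=1$ and both $g$ and $g'$ fit a pair $(\sigma_ea,z')$ within $1/10$, then $ge=g'e$.
\end{itemize}
Indeed, if $g'e'=ge$, then $|\pi_{e'}\sigma_ea|\ge4/5$, so $e'=e$ by~\eqref{eq:blocks}.

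\begin{lemma}\label{lem:recognition}
There are absolute constants $N$ and $r,\delta\in(0,1/100]$ such that every $\delta$-correspondence $R$ of $E_0$ admits a permutation $g$ of $V$ with the following properties.
\begin{itemize}
\item[\textup{(i)}] The permutation $g$ fits every $(z,z')\in R$ with $\|z\|\le2$ within $1/100$.
\item[\textup{(ii)}] If $|a|=1$ and $(\sigma_ea,p')\in R$, then $|\pi_{ge}p'|\ge1-r/10$, while $b(p')$ and all $|\pi_{e'}p'|$ with $e'\ne ge$ are at most $1-r/5$.
\end{itemize}
\end{lemma}
\begin{proof}
All constants in $O(\cdot)$ below are absolute, and $r$ is chosen small in terms of them.
Take $N\ge8/r$, and take $\delta\le1/100$ from Lemma~\ref{lem:linear}.

Let $p=\sigma_ea$ with $|a|=1$, and let $(p,p')\in R$.
If $\|z\|\le3$, then $\|p\pm rz\|=|a\pm r\pi_ez|$ by~\eqref{eq:blocks} and the bound $b(p)\le1/2$.
Lemma~\ref{lem:linear} therefore gives $|\,\|p'\|-1|\le r^2$ and
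\begin{equation}\label{eq:expansion}
 \|p'\pm rz'\|=1\pm r\langle a,\pi_ez\rangle+O(r^2)\qquad\text{for }(z,z')\in R,\ \|z\|\le3.
\end{equation}
Since $R$ projects onto the second factor,
\begin{equation}\label{eq:smooth}
 \|p'+rz'\|+\|p'-rz'\|\le2+O(r^2)\qquad\text{for every }z'\in E\text{ with }\|z'\|\le1.
\end{equation}

We first show that the norm of $p'$ comes from a single index.
Some $i\le N$ satisfies $|f_i^*(p')|\le2/N\le r/4$, and then $b(p'\pm rf_i)\ge b(p')+r/2$.
By~\eqref{eq:smooth},
$$
 b(p')\le1-r/2+O(r^2)\le1-r/5.
$$
Hence there is $e'\in I$ with $|\pi_{e'}p'|\ge1-2r^2$.
Let $e''\ne e'$, and choose unit vectors $a',a''$ with $\pi_{e'}p'=|\pi_{e'}p'|\,a'$ and $\pi_{e''}p'=|\pi_{e''}p'|\,a''$.
By~\eqref{eq:blocks}, the equations
$$
 \pi_{e'}z'=a'/8,\qquad \pi_{e''}z'=-a''/8
$$
have a solution $z'=\sigma_{e'}\xi+\sigma_{e''}\zeta$ with $|\xi|,|\zeta|\le1/2$.
Then $\|z'\|\le1$, and the left side of~\eqref{eq:smooth} is at least $|\pi_{e'}p'|+|\pi_{e''}p'|+r/4$.
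Thus
$$
 |\pi_{e''}p'|\le1-r/4+O(r^2)\le1-r/5.
$$

If $a$ changes by at most $r^2$, then $p'$ changes by at most $2r^2$, whichever partners are chosen, so $e'$ stays the same.
The unit sphere of $\K^2$ is connected, so $e'=h(e)$ depends only on $e$.
We have proved (ii) with $h(e)$ in place of $ge$.

Next we show that $h$ is a bijection.
Comparing the inequalities
$$
 |\pi_{e'}p'|\pm r\langle a',\pi_{e'}z'\rangle\le\|p'\pm rz'\|
$$
with~\eqref{eq:expansion}, we get $\langle a',\pi_{e'}z'\rangle=\langle a,\pi_ez\rangle+O(r)$.
Choosing $a$ in the direction of $\pi_ez$ gives
$$
 |\pi_ez|\le|\pi_{h(e)}z'|+O(r)\qquad\text{for }(z,z')\in R,\ \|z\|\le3.
$$
The same argument for $R^{-1}$ gives a map $\tilde h$ with $|\pi_ez'|\le|\pi_{\tilde h(e)}z|+O(r)$ whenever $(z,z')\in R$ and $\|z'\|\le3$.
Taking $z=\sigma_ea$ and using~\eqref{eq:blocks}, we find that $\tilde h(h(e))=e$.
By symmetry, $\tilde h=h^{-1}$, and
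\begin{equation}\label{eq:fits}
 |\pi_ez|=|\pi_{h(e)}z'|+O(r)\qquad\text{for }(z,z')\in R,\ \|z\|\le2.
\end{equation}

It remains to prove that $h$ is induced by a permutation of $V$.
Call three distinct elements of $I$ dependent if they have the form $\{u\},\{v\},\{u,v\}$.
For such a triple, if two of the three numbers $|\pi_ez'|$ are $O(r)$, then so is the third.
The indicator functions of any other three distinct elements of $I$ are linearly independent, and they involve at most six points of $V$.
So in that case there is $z$ with $\|z\|\le1$ for which two of the numbers $|\pi_ez|$ vanish and the third exceeds a positive absolute constant.
By~\eqref{eq:fits}, both $h^{-1}$ and $h$ preserve dependent triples.

A singleton belongs to infinitely many dependent triples, and a pair to exactly one.
Thus $h$ permutes the singletons by some permutation $g$ of $V$, and then $h(\{u,v\})=\{gu,gv\}$.
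Now (i) follows from~\eqref{eq:fits}.
\end{proof}

Fix these constants $N,r,\delta$, and fix $c>0$ so small that
\begin{equation}\label{eq:c}
 \exp(13c)\le1+\delta,\qquad \exp(10c)\,(1-r/5)\le1-r/10.
\end{equation}
None of these constants depends on $E$ or $\eta$.

\begin{lemma}\label{lem:lower}
The spaces $E_w$ satisfy \textup{(M1)} with $\Delta=c^{-1}\qdis$.
\end{lemma}
\begin{proof}
Let $R\in\RR(E_w,E_{w'})$ satisfy~\eqref{eq:qi} with $\ln(\lambda\mu)<3c$.
For a base pair $(z_0,z_0')\in R$ and a scale $L>0$, consider
\begin{equation}\label{eq:rescale}
 \Bigl\{\Bigl(\frac{z-z_0}{L},\frac{z'-z_0'}{\lambda L}\Bigr):(z,z')\in R\Bigr\}.
\end{equation}
By~\eqref{eq:c}, this is a $\delta$-correspondence of $E_0$ for all $L\ge L_0$, where $L_0$ does not depend on the base pair.
Lemma~\ref{lem:recognition} provides a permutation for it.

If $L\le L'\le2L$, the permutation obtained at scale $L'$ fits the pairs of~\eqref{eq:rescale} whose first entry has norm $1$ within $2/100$.
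By (U), the permutation does not depend on the scale.
For two fixed base pairs and large $L$, the correspondences~\eqref{eq:rescale} differ by a translation of norm at most $1/100$ in each factor.
By (U) again, the permutation does not depend on the base pair.
Denote it by $g$.

Taking $L=\|z-z_0\|$, we see that $g$ fits the normalized differences
$$
 \Bigl(\frac{z-z_0}{\|z-z_0\|},\frac{z'-z_0'}{\|z'-z_0'\|}\Bigr),\qquad (z,z'),(z_0,z_0')\in R,
$$
within $1/100+2\delta\le1/20$ whenever $\|z-z_0\|$ is sufficiently large.
By (U), this property determines $g$, so $g_R=g$ does not depend on $\lambda,\mu,C$.
If $R\subset R''\circ R'$, then $g_{R''}g_{R'}$ fits the normalized differences of sufficiently distant pairs of $R$ within $1/10$.
Hence $g_R=g_{R''}g_{R'}$.

To estimate the weights, fix $e\in I$ and put $\theta=cw(e)$, $\theta'=cw'(ge)$.
For each $a\in\K^2$, choose $\Phi(a)$ with $(\sigma_ea,\Phi(a))\in R$, and put $\psi(a)=\pi_{ge}\Phi(a)$.
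Suppose that $L=|a-\tilde a|\ge L_0$.
Apply Lemma~\ref{lem:recognition}(ii) to~\eqref{eq:rescale} with the base pair $(\sigma_e\tilde a,\Phi(\tilde a))$.
By~\eqref{eq:c}, the term with index $ge$ is still the largest one in the weighted norm~\eqref{eq:norm}.
Together with~\eqref{eq:blocks}, this gives
$$
 \|\Phi(a)-\Phi(\tilde a)\|_{w'}=\nu_{\theta'}\bigl(\psi(a)-\psi(\tilde a)\bigr),\qquad
 \|\sigma_ea-\sigma_e\tilde a\|_w=\nu_\theta(a-\tilde a).
$$
Let $\psi_\infty(a)$ be the limit of the bounded sequence $\psi(na)/n$ along a fixed nonprincipal ultrafilter.
By~\eqref{eq:qi},
$$
 \mu^{-1}\nu_\theta(a-\tilde a)\le\nu_{\theta'}\bigl(\psi_\infty(a)-\psi_\infty(\tilde a)\bigr)\le\lambda\,\nu_\theta(a-\tilde a)
$$
for all $a,\tilde a\in\K^2$.
By Rademacher's theorem, $\psi_\infty$ is differentiable at some point, and its derivative there is a real-linear isomorphism with the same bounds.
Now~\eqref{eq:planes} gives $c\,|w(e)-w'(ge)|\le\ln(\lambda\mu)$.
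It remains to take the supremum over $e$ and the infimum over $\lambda,\mu$.
\end{proof}

\begin{lemma}\label{lem:upper}
If a permutation $g$ moves at most six points, then
$$
 \dBM(E_w,E_{w'})\le\max\{100\eta,\ c\,\|w-w'g\|_\infty\}.
$$
If $E$ has a complemented subspace isomorphic to $c_0$ or $\ell_p$, $1\le p<\infty$, the construction can be arranged so that $\dBM(E_w,E_{w'})\le c\,\|w-w'g\|_\infty$ for all permutations $g$.
\end{lemma}
\begin{proof}
Put $U_g=\id+\sum_{v\in V}(\sigma_{gv}-\sigma_v)\pi_v$.
Then $U_g^{-1}=U_{g^{-1}}$ and $\pi_{ge}U_g=\pi_e$ for all $e\in I$.
The sum has at most six nonzero terms, so
$$
 b(U_gz)\le b(z)+24\eta\|z\|\le(1+50\eta)\|z\|_w.
$$
By~\eqref{eq:nu}, the operator $U_g:E_w\to E_{w'}$ satisfies $\ln\|U_g\|\le\max\{50\eta,\frac c2\|w-w'g\|_\infty\}$.
The same bound holds for its inverse, which proves the first assertion.

For the second, renorm $E$ in advance as the $\ell_1$-sum of $c_0$ or $\ell_p$ and a complement.
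Use the unit vector basis, with coordinate functionals that vanish on the complement.
For any $g$, let $U_g$ send $f_{v,i}$ to $f_{gv,i}$ and fix $f_1,\dots,f_N$ and the complement pointwise.
Again $\pi_{ge}U_g=\pi_e$, and now $U_g$ preserves $b$.
\end{proof}

\section{Banach Spaces without a Midpoint}\label{sec:banach}
We combine the norms of Section~\ref{sec:norms} with the weights of Section~\ref{sec:graphs}.
For $\dL$ and $\dQ$, the intermediate spaces below are not required to be normed or separable.

\begin{theorem}\label{thm:banach}
Let $E$ be an infinite-dimensional real or complex Banach space, and let $T\subset(0,1)$ be analytic, possibly empty.
Suppose that the closure of $T$ in $\R$ lies in $(0,1)$, or that $E$ has a complemented subspace isomorphic to $c_0$ or $\ell_p$, $1\le p<\infty$.
Then there are Banach spaces $X,Y$ isomorphic to $E$ such that
\begin{gather*}
 \dBM(X,Y)=\dL(X,Y)=\dQ(X,Y)>0,\\
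 T_{\dBM}(X,Y)=T_{\dL}(X,Y)=T_{\dQ}(X,Y)=T,
\end{gather*}
and $X,Y$ are not joined by a geodesic for any of these three distances.
\end{theorem}
\begin{proof}
Choose the data~\eqref{eq:data} with countable $S$ as in Theorem~\ref{thm:gh}(b).
Under the first hypothesis, choose $t_0\in(0,1/2]$ with $T\subset[t_0,1-t_0]$ and put $\eta=ct_0/100$.
Under the second, put $t_0=0$ and use the second part of Lemma~\ref{lem:upper}.
In both cases, (M2) holds for $c^{-1}\dBM$, and hence for $d=c^{-1}\dQ$.
By Lemma~\ref{lem:lower}, the spaces $E_w$ form a model with error $t_0$.

Put $X=E_x$ and $Y=E_y$.
By Lemmas~\ref{lem:cost} and~\ref{lem:times}, we have $\dQ(X,Y)=c$ and $T_{\dQ}(X,Y)=T$, and there is no $\dQ$-geodesic from $X$ to $Y$.
The upper bound in Lemma~\ref{lem:cost} uses only (M2), so $\dBM(X,Y)\le c$.
By~\eqref{eq:compare}, all three distances between $X$ and $Y$ equal $c$.

The triangle inequality now shows that an intermediate space or a geodesic for a larger distance in~\eqref{eq:compare} is also one for a smaller distance.
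Hence there is no geodesic for $\dL$ or $\dBM$, and
$$
 T_{\dBM}(X,Y)\subset T_{\dL}(X,Y)\subset T_{\dQ}(X,Y)=T.
$$
Finally, let $t\in T$ and take the weight $m$ from~\eqref{eq:middle}.
By Lemma~\ref{lem:upper}, $\dBM(X,E_m)\le ct$ and $\dBM(E_m,Y)\le c(1-t)$.
Thus $t\in T_{\dBM}(X,Y)$.
\end{proof}

\begin{corollary}\label{cor:dimension}
For a nonzero Banach space $E$, the following are equivalent.
\begin{itemize}
\item[\textup{(a)}] The space $E$ is finite-dimensional.
\item[\textup{(b)}] Any two spaces isomorphic to $E$ are joined by a Banach--Mazur geodesic.
\item[\textup{(c)}] Any two spaces isomorphic to $E$ have a Banach--Mazur midpoint.
\end{itemize}
\end{corollary}
\begin{proof}
The implication from (a) to (b) is known; see~\cite{AK}.
By compactness, the two norms can be placed on one space so that $\|\cdot\|_X\le\|\cdot\|_Y\le D\|\cdot\|_X$ with $\ln D=\dBM(X,Y)$.
The norms $\max\{\|\cdot\|_X,D^{t-1}\|\cdot\|_Y\}$ then form a geodesic.
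Clearly (b) implies (c).
Theorem~\ref{thm:banach} with $T=\emptyset$ shows that (c) implies (a).
\end{proof}

\begin{corollary}
The sets $T_{\dBM}(X,Y)$, where $X$ and $Y$ are renormings of the real Hilbert space $\ell_2$ at positive distance, are exactly the analytic subsets of $(0,1)$.
\end{corollary}
\begin{proof}
Every analytic set occurs by Theorem~\ref{thm:banach}.
Conversely, on the standard Borel space of separable infinite-dimensional real Banach spaces, the relations $\dBM<a$ are analytic~\cite{CDK1}.
Every intermediate space is isomorphic to $\ell_2$, hence separable.
So $T_{\dBM}(X,Y)$ is the projection of an analytic set, as in Theorem~\ref{thm:gh}(c).
\end{proof}

\end{document}
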